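\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FSA{\mathcal{A}}
\newcommand\FSC{\mathcal{C}}
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\om\omega
\newcommand\Om\Omega
\newcommand\ep\varepsilon
\newcommand\ka\kappa
\newcommand\wb\overline
\newcommand\wt\widetilde

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Proof{\noindent{\bf Proof.}\quad}

\begin{document}
\title{A Leonard theorem for Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Leonard's theorem characterizes the Askey--Wilson polynomials and their limits by orthogonality and duality. We prove an analogue for symmetric polynomials in $n\ge3$ variables. Consider two families that are triangular in the dominance order and dual to each other on two regular interpolation grids. If one of them is orthogonal, then both are Koornwinder polynomials or limits of these. No difference equation and no formula for the grids is assumed. We also show that dual families exist precisely on grids with Okounkov's extra vanishing property.
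\end{abstract}

\section{Introduction}

This paper determines which symmetric orthogonal polynomials in $n\ge3$ variables admit a duality on a pair of interpolation grids. Under open nondegeneracy conditions on the grids, the only ones are the Koornwinder polynomials and their limits. The proof uses Newton interpolation on grids that are not known in advance.

\subsection{Background: interpolation grids and duality}

Let $\FSA:=\CC[y_1,\ldots,y_n]^{S_n}$ and let $\La$ be the set of partitions with at most $n$ parts. A \emph{grid} is a map $\Om\colon\{1,\ldots,n\}\times\ZZ_{\ge0}\to\CC$. It attaches to $\mu\in\La$ the point
\[
\wb\mu:=\bigl(\Om(1,\mu_1),\ldots,\Om(n,\mu_n)\bigr).
\]
We always assume that
\begin{equation}\label{R1}
\Om(i,m)\ne\Om(j,k)\qquad\text{if } i\le j,\ m\ge k,\ (i,m)\ne(j,k).
\end{equation}
Then there is a unique $I_\la\in\FSA$ of degree at most $|\la|$ with $I_\la(\wb\mu)=\delta_{\la\mu}$ for $|\mu|\le|\la|$. The grid is \emph{perfect} if $I_\la(\wb\mu)=0$ whenever $\la\not\subseteq\mu$. Okounkov \cite{O2} classified the perfect grids. The main example is
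\begin{equation}\label{BC}
\Om(i,m)=st^{n-i}q^m+(st^{n-i}q^m)^{-1},
\end{equation}
for which the $I_\la$ are the $BC_n$-type interpolation Macdonald polynomials \cite{O1}. Disveld, Koornwinder and Stokman \cite{DKS} replaced $st^{n-i}$ by free parameters $\tau_i$ and constructed nonsymmetric interpolation polynomials in that generality. Their Hecke algebra action, like the link with orthogonal polynomials, appears only for $\tau_i=st^{n-i}$.

The orthogonal polynomials in question are the Koornwinder polynomials \cite{K}. They are triangular in the dominance order, and they satisfy a duality on two grids of the form \eqref{BC}, proved by van Diejen \cite{vD} and Sahi \cite{S}. Okounkov \cite{O1} deduced from the duality that they expand in the $I_\la$ by a binomial formula. Rains \cite{R} took this formula as their definition.

In one variable there is a converse. By Leonard's theorem \cite{L}, as completed by Bannai and Ito \cite{BI}, orthogonal polynomials with an orthogonal dual family are Askey--Wilson polynomials or limits of these. See Terwilliger \cite{T} for the algebraic form of this result, and \cite{GH,VZ} for the related characterizations by a difference equation. In several variables other bispectral families exist \cite{GR,Il}, and the problem of extending Leonard's theorem has been raised repeatedly, see for instance \cite{IT,BKZZ}. We know of no earlier converse for the Koornwinder polynomials.

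\subsection{Dual orthogonal polynomials in $n$ variables}

Let $\Om$ and $\Om^*$ be grids. A star marks the objects attached to $\Om^*$. Write $m_\la$ for the symmetrized monomials, and $\nu\le\la$ if $\nu_1+\cdots+\nu_j\le\la_1+\cdots+\la_j$ for all $j$. A family $(P_\la)_{\la\in\La}$ in $\FSA$ is \emph{triangular} if $P_0=1$ and $P_\la=\sum_{\nu\le\la}c_{\la\nu}m_\nu$ with $c_{\la\la}\ne0$. Two triangular families form a \emph{dual pair} if
\begin{equation}\label{dual}
P_\la(\wb\mu)=P^*_\mu(\wb\la^{\,*})\qquad(\la,\mu\in\La).
\end{equation}
A family is \emph{orthogonal} if some linear functional $\mathcal L$ on $\FSA$ satisfies $\mathcal L(P_\la P_\mu)=h_\la\delta_{\la\mu}$ with all $h_\la\ne0$. Positivity is not required.

Put $E_\mu:=\sum_i\Om(i,\mu_i)$. We call a grid \emph{regular} if, in addition to \eqref{R1},
\begin{align}
&E_\mu\ne E_\nu\quad\text{if }\nu\subsetneq\mu,\label{R2}\\
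&I_\nu(\wb\mu)\ne0\quad\text{if $\mu$ arises from $\nu$ by adding one box}.\label{R3}
\end{align}
Every real grid that is strictly increasing in $m$ and strictly decreasing in $i$ is regular (see the Appendix). An \emph{affine change} is a substitution $y_i\mapsto\alpha y_i+\alpha'$ with $\alpha\ne0$, the same for all $i$. It is applied to a family and to its grid simultaneously.

\begin{theoremA}\label{main}
Let $n\ge3$, and let $(P_\la)$, $(P^*_\la)$ be a dual pair on regular grids $\Om$, $\Om^*$. Suppose that one of the two families is orthogonal. Then there is a sequence of dual pairs of Koornwinder polynomials, each subjected to affine changes, whose grids converge to $\Om$, $\Om^*$ and whose polynomials converge to $P_\la$, $P_\la^*$ for every $\la\in\La$.
\end{theoremA}

The proof gives more precise information. If $(P^*_\la)$ is the orthogonal family, then $\Om$ belongs to the list \eqref{list} and the $P_\la$ are eigenfunctions of the explicit operator of Theorem \ref{bochner}. In particular, a regular grid from \cite{DKS} can occur as $\Om$ only if $\tau_i=st^{n-i}$.

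The first step does not use orthogonality. It identifies extra vanishing with duality.

\begin{theoremA}\label{binom}
Let $n\ge1$. A dual pair on $\Om$, $\Om^*$ exists if and only if both grids are perfect. The dual pairs are then exactly the families
\begin{equation}\label{bin}
P_\la=\sum_{\nu\subseteq\la}C_\nu\,I^*_\nu(\wb\la^{\,*})\,I_\nu,\qquad
P^*_\mu=\sum_{\nu\subseteq\mu}C_\nu\,I_\nu(\wb\mu)\,I^*_\nu,
\end{equation}
with $C_0=1$ and arbitrary nonzero $C_\nu$ for $\nu\ne0$.
\end{theoremA}

Thus orthogonality cannot be omitted from Theorem \ref{main}. Nor can the points $\wb\mu$ be arbitrary: if $(p_k)$ is an Askey--Wilson family and $e_j$ are the elementary symmetric polynomials, then the products $\prod_jp_{\la_j-\la_{j+1}}(e_j)$ are triangular, orthogonal and dual on suitable point sets. We do not settle the case $n=2$ of Theorem \ref{main}, and we do not treat finite or nonsymmetric families.

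Sections \ref{sec:3} and \ref{sec:4} prove Theorem \ref{binom}. The derivation of a binomial formula from duality is Okounkov's idea \cite{O1}; here it is applied to unknown grids and yields a condition on them. Section \ref{sec:5} shows that the recurrence relation of the orthogonal family changes only one part of a partition at a time. This is the main new difficulty compared with one variable, and it uses three rows. The bidiagonal form used there is modelled on the split form of \cite{T}. Section \ref{sec:6} classifies the resulting difference operators, and Section \ref{sec:7} completes the proof. The classification in \cite{O2} is not used.

\section{Preliminaries}\label{sec:2}

Partitions are identified with their diagrams, $\ep_1,\ldots,\ep_n$ are the unit vectors of $\ZZ^n$, and $\la_{n+1}:=0$. Put
\[
F_\la:=\operatorname{span}\{m_\nu\mid\nu\le\la\}.
\]
So $f\in F_\la$ if and only if, for each $j$, the degree of $f$ in $y_1,\ldots,y_j$ is at most $\la_1+\cdots+\la_j$. Affine changes preserve $F_\la$. When $\mu\in\La$ is fixed we write
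\[
\om_i:=\Om(i,\mu_i),\qquad \om_i^\pm:=\Om(i,\mu_i\pm1).
\]
The $\om_i$ are distinct by \eqref{R1}. The points $\wb\mu$ with $\mu_n\ge1$ contain products of $n$ arbitrarily large sets, so they are Zariski dense in $\CC^n$.

We need the following facts about Koornwinder polynomials. Let $q,t,t_0,\ldots,t_3$ be generic and put $y_i=x_i+x_i^{-1}$. Let $T_i$ be the shift $x_i\mapsto qx_i$, and put
\begin{align*}
L&:=\sum_{i=1}^n\bigl(\Phi_i(x)(T_i-1)+\Phi_i(x^{-1})(T_i^{-1}-1)\bigr),\\
\Phi_i(x)&:=\frac{\prod_{r=0}^3(1-t_rx_i)}{(1-x_i^2)(1-qx_i^2)}
\prod_{l\ne i}\frac{(1-tx_ix_l)(1-tx_i/x_l)}{(1-x_ix_l)(1-x_i/x_l)}.
\end{align*}
Let $\Om$ be \eqref{BC} with $s=t_0$, and let $\Om^*$ be \eqref{BC} with $s$ replaced by $s^*:=(t_0t_1t_2t_3/q)^{1/2}$. By \cite{K}, the operator $L$ preserves each $F_\la$ and has a triangular orthogonal family of eigenfunctions $K_\la$, with eigenvalues $s^*t^{n-1}(E^*_\la-E^*_0)$. Normalize them by $K_\la(\wb0)=1$. By \cite{vD,S} they form a dual pair with the Koornwinder polynomials $K^*_\la$ for the parameters $s^*$ and $t_0t_r/s^*$ ($r=1,2,3$).

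At a grid point the coefficients $\Phi_i(x^{\pm1})$ of $L$ take the form
\begin{equation}\label{A}
A_i^\pm(\mu)=\frac{a(\om_i,\om_i^\pm)}{(\om_i^\pm-\om_i)(\om_i^\pm-\om_i^\mp)}
\prod_{l\ne i}\frac{\om_l-\Om(i\mp1,\mu_i)}{\om_l-\om_i}.
\end{equation}
Here \eqref{BC} is read for all integers $i,m$, and $a(u,z)$ is a polynomial of degree at most $2$ such that
\begin{equation}\label{aK}
a\bigl(x+x^{-1},\,qx+(qx)^{-1}\bigr)=\text{const}\cdot x^{-2}\prod_{r=0}^3(1-t_rx).
\end{equation}
The condition $t_0=s$ says that $a(\Om(n,0),\Om(n,-1))=0$. Conversely, a generic polynomial $a$ of degree at most $2$ with this zero has the form \eqref{aK} with $t_0=s$ and generic $t_1,t_2,t_3$.

\section{Interpolation polynomials on an arbitrary grid}\label{sec:3}

We start with Okounkov's existence theorem \cite{O2} and recall its short proof.

\begin{proposition}\label{unis}
If $f\in\FSA$ has degree at most $d$ and $f(\wb\mu)=0$ for all $|\mu|\le d$, then $f=0$. Hence the $I_\la$ exist, are unique and form a basis of $\FSA$.
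\end{proposition}

\Proof
By induction on $n$, the polynomial $f$ vanishes for $y_n=\Om(n,0)$. So it is divisible by $\prod_i(y_i-\Om(n,0))$. By \eqref{R1} the quotient satisfies the hypothesis for the grid $\Om(i,m+1)$ and the degree $d-n$. Now use induction on $d$. The last claim follows by counting dimensions.\qed

\medskip
Let $\pi=(\pi_{j+1},\ldots,\pi_n)$ be a partition, with its parts indexed as shown. For $f\in\FSA$ let $f|_\pi$ be the symmetric polynomial in $y_1,\ldots,y_j$ obtained by substituting $y_l=\Om(l,\pi_l)$ for $l>j$. Put
\[
Z_\pi(z):=\prod_{l>j}\ \prod_{\pi_{l+1}\le m<\pi_l}\bigl(z-\Om(l,m)\bigr).
\]
This polynomial has degree $\pi_{j+1}$, and its roots are simple by \eqref{R1}. The next lemma is a specialization argument of the kind used for Gordon filtrations, see \cite{FHHSY}.

\begin{lemma}\label{div}
Let $1\le j<n$ and $f\in\FSA$. Suppose that $f|_{\pi'}=0$ for all partitions $\pi'\subsetneq\pi$.
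\begin{itemize}
\item[\bf a)] The polynomial $f|_\pi$ is divisible by $Z_\pi(y_1)\cdots Z_\pi(y_j)$.
\item[\bf b)] If $f|_\pi$ has degree at most $d$, and $f(\wb\mu)=0$ for all $\mu=(\ka,\pi)\in\La$ with $|\ka|\le d$, then $f|_\pi=0$.
\end{itemize}
\end{lemma}

\Proof
{\bf a)} Substitute $y_j=\Om(l,m)$ with $\pi_{l+1}\le m<\pi_l$, and interchange the $j$th and $l$th arguments of $f$. The result is a specialization of $f|_{\pi'}$, where $\pi'$ is $\pi$ with $\pi_l$ replaced by $m$. So it vanishes.

{\bf b)} The quotient in a) has degree at most $d-j\pi_{j+1}$. By \eqref{R1}, $Z_\pi$ does not vanish at $\Om(l,m)$ for $l\le j$ and $m\ge\pi_{j+1}$. Apply Proposition \ref{unis} to the quotient, for the grid $\Om(l,m+\pi_{j+1})$ with $l\le j$.\qed

\medskip
For special grids the following triangularity is well known \cite{KS,O1}. We need it for all grids.

\begin{proposition}\label{tri}
The polynomials $I_\nu$ with $\nu\le\la$ form a basis of $F_\la$. In particular $(I_\la)$ is a triangular family.
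\end{proposition}

\Proof
It suffices to show that $I_\la\in F_\la$ for all $\la$. Fix $1\le j<n$ and put $d:=\la_1+\cdots+\la_j$. Let $J$ be the set of $\nu\in\La$ with $|\nu|\le|\la|$ and $\nu_1+\cdots+\nu_j\le d$, and let $V$ be the span of the $m_\nu$ with $\nu\in J$.

Suppose that $f\in V$ vanishes at $\wb\nu$ for all $\nu\in J$ with $|\nu|<|\la|$. By Lemma \ref{div}b) and induction on $|\pi|$, we have $f|_\pi=0$ whenever $|\pi|<|\la|-d$. Every $\mu\notin J$ with $|\mu|\le|\la|$ ends in such a $\pi$, so $f(\wb\mu)=0$ for these $\mu$.

Together with Proposition \ref{unis} this shows that the evaluation map $V\to\CC^J$ is injective, hence bijective. It also shows that the preimage of the delta function at $\la$ is $I_\la$. So $I_\la$ has degree at most $d$ in $y_1,\ldots,y_j$.\qed

\medskip
We record a consequence for $j=1$. Write $\nu'=(\nu_2,\ldots,\nu_n)$. Since $I_\nu$ has degree at most $\nu_1$ in $y_1$, Lemma \ref{div} gives
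\begin{equation}\label{line}
I_\nu|_\pi=0\quad(|\pi|\le|\nu'|,\ \pi\ne\nu'),\qquad
I_\nu|_{\nu'}=\frac{Z_\nu(y_1)}{Z_\nu(\Om(1,\nu_1))}.
\end{equation}
In the second formula, Lemma \ref{div}a) supplies $\nu_2$ roots. The other roots $\Om(1,m)$, with $\nu_2\le m<\nu_1$, come from the definition of $I_\nu$.

\section{Binomial theorem for dual pairs}\label{sec:4}

\begin{lemma}\label{weak}
Suppose that $I_\la(\wb\mu)=0$ unless $\la\le\mu$. Then $I_\la(\wb\mu)=0$ unless $\la\subseteq\mu$.
\end{lemma}

\Proof
The case $\mu_1<\la_1$ is covered by the hypothesis. Let $1\le j<n$ and $\pi=(\pi_{j+1},\ldots,\pi_n)$ with $\pi_{j+1}<\la_{j+1}$. We show by induction on $|\pi|$ that $I_\la|_\pi=0$. Its degree is at most $d:=\la_1+\cdots+\la_j$ by Proposition \ref{tri}. If $\mu=(\ka,\pi)$ and $|\ka|\le d$, then the $(j+1)$st partial sum of $\mu$ is smaller than that of $\la$. So $I_\la(\wb\mu)=0$, and Lemma \ref{div}b) applies.\qed

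\medskip
\noindent{\bf Proof of Theorem \ref{binom}.}\quad
Given a dual pair, write $P_\la=\sum_\nu b_{\la\nu}I_\nu$. By Proposition \ref{tri}, $b_{\la\nu}=0$ unless $\nu\le\la$, and $b_{\la\la}\ne0$. Evaluation at $\wb\nu$ and \eqref{dual} give
\[
b_{\la\nu}=P^*_\nu(\wb\la^{\,*})-\sum_{|\ka|<|\nu|}I_\ka(\wb\nu)\,b_{\la\ka}.
\]
By induction, $b_{\la\nu}=Q_\nu(\wb\la^{\,*})$ for all $\la$, where $Q_\nu\in\FSA$ differs from $P_\nu^*$ by terms of degree less than $|\nu|$. Since $Q_\nu$ vanishes at $\wb\la^{\,*}$ for $|\la|<|\nu|$, we have
\[
Q_\nu=\sum_{|\ka|=|\nu|}b_{\ka\nu}\,I^*_\ka.
\]
Only $\ka\ge\nu$ contribute, by the triangularity of $P_\ka$. Only $\ka\le\nu$ contribute, by the triangularity of $P^*_\nu$ and Proposition \ref{tri}. Hence $Q_\nu=C_\nu I^*_\nu$ with $C_\nu:=b_{\nu\nu}\ne0$.

It follows that $I^*_\nu(\wb\la^{\,*})=0$ unless $\nu\le\la$. So $\Om^*$ is perfect by Lemma \ref{weak}, and by symmetry so is $\Om$. This proves the first formula in \eqref{bin}, and the second follows from \eqref{dual}. Conversely, on perfect grids \eqref{bin} defines triangular families by Proposition \ref{tri}, and they satisfy \eqref{dual}.\qed

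\section{The recurrence relation}\label{sec:5}

In this section $n\ge3$, the grids are regular, and $(P_\la)$, $(P^*_\la)$ is a dual pair in which $(P^*_\la)$ is orthogonal, with norms $h_\la$.

For $f\in\FSA$ define a matrix $D_f$ by $fP^*_\mu=\sum_\ka D_f(\mu,\ka)P_\ka^*$. Orthogonality gives
\begin{equation}\label{sym}
h_\ka D_f(\mu,\ka)=h_\mu D_f(\ka,\mu).
\end{equation}
We also write $D_f$ for the operator on $\FSA$ with $D_fP_\la=f(\wb\la^{\,*})P_\la$. It preserves each $F_\la$, and \eqref{dual} shows that
\begin{equation}\label{op}
(D_fg)(\wb\mu)=\sum_\ka D_f(\mu,\ka)\,g(\wb\ka)\qquad(g\in\FSA).
\end{equation}
Put $D:=D_{e_1}$. Our aim is to show that $D$ only adds or removes a single box.

The matrix $B(\mu,\nu):=I_\nu(\wb\mu)$ and its inverse are unitriangular with respect to inclusion, by Theorem \ref{binom}. Define $X_f$ by $f\,C_\nu I_\nu^*=\sum_\sigma X_f(\nu,\sigma)\,C_\sigma I^*_\sigma$. By \eqref{bin},
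\begin{equation}\label{split}
D_f=BX_fB^{-1},\qquad
X_f(\nu,\sigma)=\frac{C_\nu}{C_\sigma}\sum_{\nu\subseteq\ka\subseteq\sigma}
(B^*)^{-1}(\sigma,\ka)\,f(\wb\ka^{\,*})\,B^*(\ka,\nu).
\end{equation}
Thus $X_f(\nu,\sigma)=0$ unless $\nu\subseteq\sigma$ and $|\sigma|\le|\nu|+\deg f$. Moreover $X_f(\nu,\sigma)$ depends only on the values of $f$ on the interval from $\nu$ to $\sigma$. Two consequences will be used repeatedly.
\begin{itemize}
\item[(i)] A term $B(\mu,\nu)X_f(\nu,\sigma)B^{-1}(\sigma,\ka)$ of $D_f(\mu,\ka)$ can be nonzero only if $\nu\subseteq\mu$ and $\ka\subseteq\sigma$. Then $\ka\setminus\mu\subseteq\sigma\setminus\nu$.
\item[(ii)] If $|\sigma|=|\nu|+2$ and $f$ agrees on the interval with an affine function of $e_1$, then $X_f(\nu,\sigma)=0$.
\end{itemize}

\begin{lemma}\label{supp}
\begin{itemize}
\item[\bf a)] If $D(\mu,\ka)\ne0$, then $\ka\setminus\mu$ and $\mu\setminus\ka$ each contain at most one box.
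\item[\bf b)] If $\ka=\mu\pm\ep_i\in\La$, then $D(\mu,\ka)\ne0$.
\item[\bf c)] If $D_{e_2}(\mu,\ka)\ne0$, then $|\ka_i-\mu_i|\le1$ for all $i$.
\end{itemize}
\end{lemma}

\Proof
Part a) follows from (i) and \eqref{sym}. For $\ka=\mu+\ep_i$ we have
\[
D(\mu,\ka)=X_{e_1}(\mu,\ka)=\frac{C_\mu}{C_\ka}\,(E^*_\ka-E^*_\mu)\,B^*(\ka,\mu).
\]
This is nonzero by regularity, and \eqref{sym} completes b). If only one variable varies, then $e_2$ is an affine function of $e_1$. So $X_{e_2}(\nu,\nu+2\ep_i)=0$ by (ii), and c) follows from (i) and \eqref{sym}.\qed

\medskip
It remains to exclude the entries of $D$ that move a box from one row to another. Let $i\ne k$, and let $\nu$, $\nu+\ep_i$, $\nu+\ep_k$ be partitions. Call $(\nu;i,k)$ \emph{flat} if $D(\nu+\ep_i,\nu+\ep_k)=0$. By \eqref{sym} this condition is symmetric in $i$ and $k$.

\begin{lemma}\label{domino}
Let $\nu^0$, $\nu^1=\nu^0+\ep_i$ and $\nu^2=\nu^1+\ep_j$ be partitions such that $\nu^2\setminus\nu^0$ is a horizontal or vertical domino. Let $k\notin\{i,j\}$ be such that the $\wt\nu^r:=\nu^r+\ep_k$ are partitions. Then $(\nu^0;i,k)$ is flat if and only if $(\nu^1;j,k)$ is flat.
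\end{lemma}

\Proof
Put
\[
b_r:=B(\nu^r,\nu^{r-1}),\quad \wt b_r:=B(\wt\nu^r,\wt\nu^{r-1}),\quad
u_r:=X_{e_1}(\nu^r,\wt\nu^r),
\]
and $\delta_r:=E_{\nu^r}-E_{\nu^{r-1}}=E_{\wt\nu^r}-E_{\wt\nu^{r-1}}$. The numbers $b_r,\wt b_r,\delta_r$ are nonzero by regularity. Since $\Om$ is perfect,
\[
(e_1-E_\nu)I_\nu=\sum_\sigma(E_\sigma-E_\nu)B(\sigma,\nu)I_\sigma,
\]
with $\sigma$ running over the partitions obtained from $\nu$ by adding a box. Take $\nu=\nu^0$ and evaluate at the point of $\nu^2$. The only partition strictly between them is $\nu^1$, so
\[
(\delta_1+\delta_2)B(\nu^2,\nu^0)=\delta_1b_1b_2.
\]
The same holds with tildes. Since $B^{-1}(\wt\nu^2,\wt\nu^0)=\wt b_1\wt b_2-B(\wt\nu^2,\wt\nu^0)$, we get
\[
(\delta_1+\delta_2)B^{-1}(\wt\nu^2,\wt\nu^0)=\delta_2\wt b_1\wt b_2.
\]
By \eqref{split} and (i), we have $D(\nu^r,\wt\nu^{r-1})=b_ru_{r-1}-u_r\wt b_r$ and
\begin{align*}
(\delta_1+\delta_2)D(\nu^2,\wt\nu^0)
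&=\delta_1b_1b_2u_0-(\delta_1+\delta_2)b_2u_1\wt b_1+\delta_2u_2\wt b_1\wt b_2\\
&=\delta_1b_2\,D(\nu^1,\wt\nu^0)-\delta_2\wt b_1\,D(\nu^2,\wt\nu^1).
\end{align*}
The left-hand side vanishes by Lemma \ref{supp}a), and the lemma follows.\qed

\begin{lemma}\label{twelve}
Every triple $(\nu;1,2)$ is flat.
\end{lemma}

\Proof
Apply Lemma \ref{domino} to horizontal dominoes in the first two rows. It shows that, for $\nu_1>\nu_2$, the flatness of $(\nu;1,2)$ does not depend on $\nu_1$ and $\nu_2$. So we may assume that $\nu_1>\nu_2=\nu_3=:m$. Put
\[
\mu:=\nu+2\ep_1,\qquad\ka:=\nu+\ep_2+\ep_3.
\]
Then $\ka\setminus\mu$ is a vertical domino. Consider the three points
\[
(y_2,y_3)=\bigl(\Om^*(2,m+r),\Om^*(3,m+r')\bigr),\qquad (r,r')=(0,0),\,(1,0),\,(1,1).
\]
Their images under $(y_2+y_3,\,y_2y_3)$ are not collinear, because the two consecutive segments have the distinct slopes $\Om^*(3,m)$ and $\Om^*(2,m+1)$. Hence there is a constant $c$ such that $(y_2+y_3)^2-cy_2y_3$ is an affine function of $y_2+y_3$ on these three points.

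Put $f:=e_1^2-ce_2$. By (ii), $X_f(\sigma,\sigma+\ep_2+\ep_3)=0$ whenever $\sigma_2=\sigma_3=m$, whatever the other parts of $\sigma$ are. By (i) this gives $D_f(\mu,\ka)=0$. Also $D_{e_2}(\mu,\ka)=0$ by Lemma \ref{supp}c). Therefore $D^2(\mu,\ka)=0$.

By Lemma \ref{supp}a), the only intermediate partition in this entry of $D^2$ is $\nu+\ep_1+\ep_2$. So
\[
D(\mu,\nu+\ep_1+\ep_2)\,D(\nu+\ep_1+\ep_2,\ka)=0.
\]
This says that $(\nu+\ep_1;1,2)$ or $(\nu+\ep_2;3,1)$ is flat. By Lemma \ref{domino}, for a horizontal and a vertical domino respectively, each alternative implies that $(\nu;1,2)$ is flat.\qed

\begin{proposition}\label{nn}
For $\ka\ne\mu$ we have $D(\mu,\ka)\ne0$ if and only if $\ka=\mu\pm\ep_i$ for some $i$.
\end{proposition}

\Proof
By Lemma \ref{supp} we must show that $D(\mu,\mu+\ep_i-\ep_k)=0$ for $i\ne k$. For a polynomial $g$ in one variable put
\[
f_{u,v}(y):=\prod_l(y_l-u)(y_l-v)g(y_l),\qquad
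G(y):=(Df_{u,v})(y)\big|_{u=y_1,\,v=y_2}.
\]
Then $G$ is a polynomial. Evaluate it at the rearrangement of $\wb\mu$ that starts with $\om_i,\om_k$. In \eqref{op} only those $\ka$ contribute that differ from $\mu$ in both rows $i$ and $k$. The value is therefore
\begin{equation}\label{G}
\bigl(w_{ik}\,g(\om_i^+)g(\om_k^-)+w_{ki}\,g(\om_i^-)g(\om_k^+)\bigr)
\prod_{l\ne i,k}(\om_l-\om_i)(\om_l-\om_k)g(\om_l),
\end{equation}
where
\[
w_{ik}:=D(\mu,\mu+\ep_i-\ep_k)\,(\om_i^+-\om_i)(\om_i^+-\om_k)(\om_k^--\om_i)(\om_k^--\om_k).
\]
A term is omitted if the corresponding $\ka$ is not a partition. Otherwise the four linear factors in $w_{ik}$ are nonzero by \eqref{R1}.

For $(i,k)=(1,2)$ the value \eqref{G} is zero for all $\mu$, by Lemma \ref{twelve}. Hence $G=0$, and \eqref{G} vanishes for all $i,k,\mu$ and $g$. The product over $l$ is not identically zero as a function of $g$, so the first factor vanishes for all $g$. Its two terms are linearly independent functions of $g$, since $\om_i^+\notin\{\om_i^-,\om_k^+\}$. Thus $w_{ik}=0$.\qed

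\section{Classification theorem for difference operators}\label{sec:6}

The following theorem is a multivariable counterpart of the Bochner type theorems of \cite{GH,VZ}. It uses only condition \eqref{R1} on the grid.

\begin{theorem}\label{bochner}
Let $n\ge3$. Let $D$ be a linear operator on $\FSA$ that preserves each $F_\la$ and satisfies
\[
(Dg)(\wb\mu)=\sum_{i,\pm}A_i^\pm(\mu)\bigl(g(\wb{\mu\pm\ep_i})-g(\wb\mu)\bigr),
\]
where $A_i^\pm(\mu)\ne0$ if and only if $\mu\pm\ep_i\in\La$. Then, after an affine change, $\Om(i,m)$ is one of
\begin{equation}\label{list}
\begin{aligned}
&\text{\rm(I)}\ \ st^{n-i}q^m+(st^{n-i}q^m)^{-1},&\quad
&\text{\rm(II)}\ \ t^{n-i}q^m,\\
&\text{\rm(III)}\ \ \bigl(m+\theta(n-i)+b\bigr)^2,&
&\text{\rm(IV)}\ \ \eta^m\zeta^{n-i}\bigl(m+\theta(n-i)+b\bigr),
\end{aligned}
\end{equation}
with $\eta,\zeta\in\{\pm1\}$. Read this formula for all integers $i,m$. Then there is a polynomial $a(u,z)$ of degree at most $2$, with $a(\Om(n,0),\Om(n,-1))=0$, such that \eqref{A} holds whenever $\mu_n\ge1$.
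\end{theorem}

\Proof
{\bf Step 1: moments.}
Put $\Pi_u:=\prod_l(y_l-u)$, $p_r:=\sum_ly_l^r$ and $y':=(y_2,\ldots,y_n)$. For $r\ge0$ define
\[
H_r(u;y'):=\bigl(D(\Pi_up_r)\bigr)(u,y')-(y_2^r+\cdots+y_n^r)\,(D\Pi_u)(u,y').
\]
This is a polynomial of total degree at most $n+r$, symmetric in $y'$. Write $\wb\mu^{(i)}$ for $\wb\mu$ with its $i$th coordinate omitted. For $u=\om_i$ the polynomial $\Pi_u$ vanishes at every point that still has the coordinate $\om_i$. Hence
\begin{equation}\label{mom}
H_r(\om_i;\wb\mu^{(i)})=\sum_\pm W_i^\pm\,(\om_i^\pm)^r,\qquad
W_i^\pm:=A_i^\pm(\mu)(\om_i^\pm-\om_i)\prod_{l\ne i}(\om_l-\om_i).
\end{equation}
In the same way we obtain
\[
\bigl(D(\Pi_u\Pi_v)\bigr)(u,y')=(H_1-vH_0)\prod_{l\ge2}(y_l-v),
\]
first at grid points and then identically. The left-hand side has degree at most $2$ in each $y_l$, because $\Pi_u\Pi_v\in F_{(2^n)}$. So $H_0$ and $H_1$ have degree at most $1$ in each $y_l$.

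\medskip\noindent
{\bf Step 2: the rows lie on a common conic.}
If $\mu\pm\ep_i$ are both partitions, then \eqref{mom} gives
\[
H_0H_2-H_1^2=W_i^+W_i^-(\om_i^+-\om_i^-)^2\ne0,
\]
and
\begin{equation}\label{rec}
H_{r+2}=\sigma_1H_{r+1}-\sigma_2H_r\qquad(r\ge0)
\end{equation}
with $\sigma_1=\om_i^++\om_i^-$ and $\sigma_2=\om_i^+\om_i^-$. For $i=n$ and fixed $\mu_n\ge1$ the points $\wb\mu^{(n)}$ are Zariski dense, so \eqref{rec} holds for all $y'$ at $u=\Om(n,\mu_n)$. Fix $y'$ such that $H_0H_2-H_1^2$ is not identically zero in $u$, and solve \eqref{rec} for $r=0,1$. This gives rational functions $\sigma_1(u)$, $\sigma_2(u)$ for which \eqref{rec} holds identically in $u$ and $y'$.

Let $z_\pm(u)$ be the roots of $z^2-\sigma_1z+\sigma_2$. For the fixed $y'$ we have
\[
z_\pm^r\,(H_1-z_\mp H_0)=H_{r+1}-z_\mp H_r,\qquad
\prod_\pm(H_1-z_\pm H_0)=H_1^2-H_0H_2\ne0.
\]
Since $H_r$ is a polynomial of degree at most $n+r$, letting $r\to\infty$ shows that the algebraic functions $z_\pm$ have no finite poles and are $O(u)$ at infinity. Thus $\sigma_2$ is a polynomial and $\sigma_1=\beta u+\gamma$.

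Comparing with \eqref{mom} for an arbitrary row $i$ and $m\ge1$, we find that $\Om(i,m\pm1)$ are the two roots at $u=\Om(i,m)$. In particular
\begin{equation}\label{AW}
\Om(i,m+1)+\Om(i,m-1)=\beta\,\Om(i,m)+\gamma.
\end{equation}
Use \eqref{AW} to define $\Om(i,-1)$. By \eqref{AW}, the quantity
\[
\varrho:=\Om(i,m)^2-\gamma\,\Om(i,m)-\Om(i,m+1)\Om(i,m-1)
\]
does not depend on $m$. Hence $\sigma_2(u)=u^2-\gamma u-\varrho$, and $\varrho$ does not depend on $i$ either. So all points $(\Om(i,m),\Om(i,m\pm1))$ lie on the conic
\[
\FSC\colon\quad u^2+z^2-\beta uz-\gamma(u+z)=\varrho.
\]
For each $i$, these points with $m$ large are Zariski dense in every component of $\FSC$, since they include both points over infinitely many $u$.

\medskip\noindent
{\bf Step 3: the coefficients factorize.}
Put $N(u,z;y'):=H_1+(z-\beta u-\gamma)H_0$. By \eqref{mom} and \eqref{AW},
\begin{equation}\label{N}
N(\om_i,\om_i^\pm;\wb\mu^{(i)})=W_i^\pm\,(\om_i^\pm-\om_i^\mp).
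\end{equation}
The polynomial $N$ is symmetric in $y'$, has degree at most $1$ in each $y_l$, and has total degree at most $n+1$. So its coefficient $a(u,z)$ of $y_2\cdots y_n$ has degree at most $2$. For $\mu_n=0$ we have $W_n^-=0$. Therefore $N$, and with it $a$, vanishes identically in $y'$ at $(u,z)=(\Om(n,0),\Om(n,-1))$.

Now let $m\ge2n$ and $1\le i\mp1\le n$, and take $(u,z)=(\Om(i,m),\Om(i,m\pm1))$. If $\mu_i=\mu_{i\mp1}=m$, then $W_i^\pm=0$. The other parts of $\mu$ can run independently through two values each. Hence $N$ vanishes when one of its variables $y_l$ equals $\Om(i\mp1,m)$, and
\[
N(u,z;y')=a(u,z)\prod_{l\ge2}\bigl(y_l-\Om(i\mp1,m)\bigr).
\]
Here $a(u,z)\ne0$, by \eqref{N} for a $\mu$ with $\mu\pm\ep_i\in\La$. Since $n\ge3$, both signs are available for $i=2$. By density there is a rational function $\phi$ on $\FSC$ such that
\begin{equation}\label{fac}
N=a\prod_{l\ge2}(y_l-\phi)\quad\text{on }\FSC,\qquad
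\phi\bigl(\Om(i,m),\Om(i,m\pm1)\bigr)=\Om(i\mp1,m)
\end{equation}
for all $i,m$ as above. The function $a$ is not identically zero on any component of $\FSC$.

\medskip\noindent
{\bf Step 4: the four types.}
We solve \eqref{AW}, using that $\varrho$ is the same for all rows, and then apply \eqref{fac}.

Suppose first that $\beta=q+q^{-1}\ne\pm2$. After a translation $\gamma=0$, and
\[
\Om(i,m)=s_iq^m+s_i'q^{-m},\qquad \varrho=-(q-q^{-1})^2s_is_i'.
\]
By \eqref{R1}, $q$ is not a root of unity.

If $\varrho\ne0$, rescale so that $s_is_i'=1$. Then $\FSC$ is parametrized by $x\mapsto(x+x^{-1},qx+(qx)^{-1})$. By \eqref{fac}, $\phi=tx+(tx)^{-1}$ with $t=s_{i-1}/s_i$, for every $i\ge2$. This is type (I).

If $\varrho=0$, then $\FSC$ consists of the lines $z=q^{\pm1}u$, and each row is a multiple of $q^m$ or of $q^{-m}$. Two adjacent rows of the same kind make $\phi$ a multiple of $u$ on both lines. Two adjacent rows of different kinds make $\phi$ a multiple of $u^{-1}$ on one line. So either all rows are of the same kind, and \eqref{fac} gives type (II), or the kinds alternate. In the alternating case, row $2$ shows that $\phi$ is a nonzero multiple of $u^{-1}$ on both lines. But $a\phi^{n-1}$ is, up to sign, a coefficient of $N$, hence a polynomial. As $n\ge3$, this forces $a$ to be a nonzero multiple of $u^2$ on each line. That contradicts its zero at $u=\Om(n,0)\ne0$.

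Next let $\beta=2$ and $\gamma\ne0$. After an affine change $\Om(i,m)=(m+b_i)^2$, and $\FSC$ is parametrized by $x\mapsto(x^2,(x+1)^2)$. By \eqref{fac}, $\phi=(x+\theta)^2$ with $\theta=b_{i-1}-b_i$, for every $i\ge2$. This is type (III).

In the remaining cases $\beta=2\eta$ with $\eta=\pm1$. After an affine change
\[
\Om(i,m)=\eta^m\eta_i(m+b_i),\qquad\eta_i=\pm1,
\]
and $\FSC$ consists of the lines $z=\eta(u+\chi)$ with $\chi=\pm1$. Put $\zeta_i:=\eta_{i-1}\eta_i$ and $\theta_i:=b_{i-1}-b_i$. By \eqref{fac} for the rows $i$ and $i-1$, we have $\phi=\zeta_i(u+\chi\theta_i)$ on the lines $\chi=\eta^m\eta_i$ and $\chi=-\eta^m\eta_{i-1}$. If $\eta=-1$, or if some $\zeta_i=1$, then one value of $i$ covers both lines, so all pairs $(\zeta_i,\theta_i)$ coincide. Otherwise $\eta=1$, all $\zeta_i=-1$, and $\theta_i$ depends only on the parity of $i$. Adding a constant $c$ to $\Om$ replaces $\theta_i$ by $\theta_i-2c\eta_i$, so we can make the $\theta_i$ equal. In both cases we obtain type (IV).

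In each type, $\phi$ is regular on every component of $\FSC$. Its explicit form shows that the second formula of \eqref{fac} holds for all $i$ and $m$ once $\Om$ is extended by \eqref{list}. Now \eqref{A} follows from \eqref{mom}, \eqref{N} and \eqref{fac}.\qed

\section{Identification with the Koornwinder polynomials}\label{sec:7}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
By symmetry we may assume that $(P^*_\la)$ is orthogonal. By Proposition \ref{nn}, Theorem \ref{bochner} applies to the operator $D-E_0^*$ of Section \ref{sec:5}. It provides a grid from \eqref{list} and a polynomial $a$.

\medskip\noindent
{\bf The approximating operators.}
Every grid in \eqref{list}, extended to all integers $i,m$, is a pointwise limit of affine images of the grid \eqref{BC}. For (II), divide by $s$ and let $s\to\infty$. For (III), take $(q,t,s)=(e^h,e^{h\theta},e^{hb})$, subtract $2$, divide by $h^2$ and let $h\to0$. For (IV), take $(q,t,s)=(\eta e^h,\zeta e^{h\theta},\sqrt{-1}\,e^{hb})$, divide by $2\sqrt{-1}\,h$ and let $h\to0$.

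Choose such a sequence $\Om^{(k)}\to\Om$ with generic parameters. Choose generic polynomials $a^{(k)}\to a$ of degree at most $2$ that vanish at $(\Om^{(k)}(n,0),\Om^{(k)}(n,-1))$. By Section \ref{sec:2}, formula \eqref{A} for these data gives the coefficients of a multiple $D^{(k)}$ of a Koornwinder operator, in affinely changed variables. Let $(K_\la^{(k)})$, $(K_\la^{*(k)})$ be the corresponding dual pair. Choose the affine change for the dual grid $\Om^{*(k)}$ so that the eigenvalues of $D^{(k)}$ are $E_\la^{*(k)}-E_0^{*(k)}$ and $\Om^{*(k)}(1,0)=\Om^*(1,0)$.

At every $\mu$ with $\mu_n\ge1$, the coefficients of $D^{(k)}$ converge to those of $D-E^*_0$. All these operators preserve the finite-dimensional space $F_\la$, whose elements are determined by their values at finitely many such points. Hence $D^{(k)}\to D-E_0^*$ on each $F_\la$. Also $I_\nu^{(k)}\to I_\nu$, by Proposition \ref{unis}.

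\medskip\noindent
{\bf Convergence of the first family.}
Apply Theorem \ref{binom} to the Koornwinder pairs. It shows that $D^{(k)}$ preserves the span of the $I_\nu^{(k)}$ with $\nu\subseteq\la$, and is triangular in this basis. The same is true for $D$ and the $I_\nu$. Comparing diagonal entries gives
\begin{equation}\label{eig}
E_\la^{*(k)}-E_0^{*(k)}\longrightarrow E^*_\la-E^*_0.
\end{equation}
By \eqref{R2} for $\Om^*$, the eigenvalue $E_\la^*$ of $D$ is simple on this span. So the eigenvectors with leading coefficient $1$ converge to $P_\la/C_\la$. This polynomial does not vanish at $\wb0$, since $P_\la(\wb0)=1$. With the normalization at $\wb0$ we conclude that $K_\la^{(k)}\to P_\la$.

\medskip\noindent
{\bf Convergence of the second family.}
By \eqref{eig}, the differences $\Om^{*(k)}(i,m+1)-\Om^{*(k)}(i,m)$ converge to those of $\Om^*$. In particular the first row converges. The coefficients of $K_\la^{(k)}$ in the expansion \eqref{bin} converge to those of $P_\la$. Taking $\la=\nu$ gives $C_\nu^{(k)}\to C_\nu\ne0$. Hence the numbers $I_\nu^*(\wb\la^{\,*})$ are the limits of their counterparts for $\Om^{*(k)}$. For $\nu=(1^j)$ and $\la=\nu+\ep_1$, formula \eqref{line} gives
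\[
I^*_\nu(\wb\la^{\,*})=1+\frac{\Om^*(1,2)-\Om^*(1,1)}{\Om^*(1,1)-\Om^*(j,0)},
\]
and the same formula holds for $\Om^{*(k)}$. So $\Om^{*(k)}(j,0)\to\Om^*(j,0)$ for every $j$, and therefore $\Om^{*(k)}\to\Om^*$. Finally $I_\nu^{*(k)}\to I^*_\nu$, and the second formula in \eqref{bin} gives $K_\mu^{*(k)}\to P_\mu^*$.\qed

\appendix
\section{Appendix: monotone grids are regular}

\begin{proposition}
A real grid with $\Om(i+1,m)<\Om(i,m)<\Om(i,m+1)$ for all $i,m$ is regular.
\end{proposition}

\Proof
Conditions \eqref{R1} and \eqref{R2} are clear. To prove \eqref{R3}, let $\nu$ and $\nu+\ep_i$ be partitions, and put $\om_j:=\Om(j,\nu_j)$ and $\om_i^+:=\Om(i,\nu_i+1)$. For $j\le i$ let $\nu^j:=(\nu_j,\ldots,\nu_n)$, and let $M_j$ be the interpolation polynomial of degree $\nu^j$ for the rows $j,\ldots,n$ of the grid, rescaled to have leading coefficient $1$. Let $r_j$ be the quotient of its values at $\nu^j+\ep_i$ and at $\nu^j$. We must show that $r_1\ne0$. By \eqref{line},
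\[
r_i=Z_{\nu^i}(\om_i^+)/Z_{\nu^i}(\om_i)>0.
\]
We prove by downward induction that $r_j\ge r_i$.

Let $j<i$. By the first formula of \eqref{line}, the coefficient of $y_j^{\nu_j}$ in $M_j$ is $M_{j+1}$. Put $\xi:=\Om(i-1,\nu_i)$, which is a root of $Z_{\nu^j}$, and put $Y(z):=Z_{\nu^j}(z)/(z-\xi)$. Let $c$ be the value of $M_{j+1}$ at $\nu^{j+1}$. As polynomials in $z=y_j$,
\[
M_j|_{\nu^{j+1}}=c\,Y(z)(z-\xi),\qquad
M_j|_{\nu^{j+1}+\ep_i}=c\,r_{j+1}Y(z)(z-\xi_j)
\]
for some $\xi_j$. The first formula is \eqref{line}. In the second, the roots of $Y$ from row $j$ are interpolation points of weight at most $|\nu^j|$. The other roots of $Y$ follow from the first formula of \eqref{line}, by the interchange used in the proof of Lemma \ref{div}a).

Since $M_j$ is symmetric, the first polynomial at $z=\om_i^+$ equals the second at $z=\om_i$. Hence
\[
\xi_j-\om_i=(\xi-\om_i^+)\,\vartheta,\qquad
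\vartheta:=\frac{Y(\om_i^+)}{r_{j+1}Y(\om_i)}
=\frac{r_i}{r_{j+1}}\prod_w\frac{w-\om_i^+}{w-\om_i},
\]
where $w$ runs over the roots of $Y$ from the rows $j,\ldots,i-1$. These roots exceed $\om_i^+$, so $0<\vartheta\le1$ by the induction hypothesis. Since $\om_i<\om_i^+$ and $\om_i<\xi$, it follows that $\xi_j<\xi$, whatever the sign of $\xi-\om_i^+$. Also $\xi<\om_j$. Therefore
\[
r_j=r_{j+1}\,\frac{\om_j-\xi_j}{\om_j-\xi}>r_{j+1}\ge r_i.
\]
This completes the induction.\qed

\medskip
For example, both Koornwinder grids are regular when $q,t,t_0,s^*\in(0,1)$.

\end{document}
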